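\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Almost cyclic elements in Weil representations]{A short proof of the classification of almost cyclic elements in Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Martino and Zalesski classified the semisimple elements of prime-power order that are almost cyclic in an irreducible cross-characteristic Weil representation of a finite classical group. We give a short proof, valid in every cross characteristic, which uses no block theory, generation theorems, character tables or computer calculations. For symplectic and unitary groups, one inequality settles all but five groups. These are exactly the five groups with exceptional examples, and we treat them by hand. We also correct some entries of the original list.
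\end{abstract}

\maketitle

\section{Introduction}

A matrix is \emph{cyclic} if its minimal and characteristic polynomials coincide. It is \emph{almost cyclic} if it is similar to $\diag(\alpha I_k,M_1)$ with $M_1$ cyclic and $k\ge0$.

Throughout, $\Gamma$ is one of the groups
\[
Sp(2n,q)\ \ (n\ge2,\ q\text{ odd}),\qquad U(n,q)\ \ (n\ge3),\qquad GL(n,q)\ \ (n\ge3).
\]
Its natural module is $V$. Its group of scalars is $Z$, of order $z=2$, $q+1$, $q-1$ respectively. We let $G$ be a subgroup of $\Gamma$ containing $Sp(2n,q)$, $SU(n,q)$, $SL(n,q)$ respectively. The field $F$ is algebraically closed, of characteristic $\ell\ge0$ not dividing $q$. An \emph{irreducible Weil representation} of $G$ is a composition factor of dimension greater than $1$ of a $q^n$-dimensional Weil module over $F$ (see Section~\ref{s:pre}).

\begin{theorem}\label{main}
Let $g\in G$ be a non-scalar $p$-element, where $p$ is a prime not dividing $q$. Let $\tau$ be an irreducible Weil representation of $G$ over $F$. Then $\tau(g)$ is almost cyclic if and only if one of the following holds.
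\begin{itemize}
\item[(A1)] $\Gamma=Sp(2n,q)$, $n$ is a power of $2$, and $|g|=(q^n+1)/2$ is odd.
\item[(A2)] $\Gamma=Sp(2n,3)$, $n\ne p$ is an odd prime, and $|g|=(3^n-1)/2$ is odd.
\item[(A3)] $\Gamma=U(n,q)$, $n\ne p$ is an odd prime, and $|g|=(q^n+1)/(q+1)$.
\item[(A4)] $\Gamma=GL(n,q)$, $n\ne p$ is an odd prime, and $|g|=(q^n-1)/(q-1)$. If $q=2$, this number is a Mersenne prime.
\item[(B)] The triple $(\Gamma,g,\tau)$ appears in the following table.
\end{itemize}
\begin{center}\upshape
\begin{tabular}{lll}
$\Gamma$ & $g$ & $\tau$\\ \hline
$Sp(4,3)$ & $|g|=2$ & $\dim\tau=5$ or $\ell=2$\\
 & $|g|=4$, $g^2\ne-1$ & $\dim\tau=4$\\
 & $|g|=8$ & any\\
$U(3,2)$ & any (so $|g|=3$ or $9$) & any\\
$U(3,3)$ & $|g|=8$ & any\\
$U(4,2)$ & $|g|=5$ or $9$ & any\\
 & $|g|=3$, eigenspaces on $V$ of dimensions $2,2$ & $\dim\tau=6$ or $\ell=3$\\
 & $|g|=3$, eigenspaces on $V$ of dimensions $2,1,1$ & $\dim\tau=5$\\
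$U(5,2)$ & $|g|=9$, five distinct eigenvalues in $\overline{\mathbb F}_2$ & $\dim\tau=10$ and $\ell\ne3$
\end{tabular}
\end{center}
\end{theorem}

\subsection*{Previous work}
This classification is due to Di Martino and Zalesski \cite[Theorem 1.1]{DZ}, apart from the corrections listed below. Theirs is the only proof known to me. It uses the Green correspondence for cyclic Sylow subgroups, results of Gow and of Guralnick and Saxl on products of conjugates and generation by conjugates, the classification of groups generated by transvections, ordinary and modular character tables, and calculations in GAP and MAGMA.

The sequel \cite{DPZ} treats the other cross-characteristic representations and refers to \cite{DZ} for the Weil case. Related work concerns minimal polynomials \cite{TZ}, simple spectra in characteristic $0$ \cite{KT}, and eigenvalue multiplicities at most $2$ on complex Weil modules of $GL(n,q)$ \cite{Lee}.

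\subsection*{What is new}
The contribution of this paper is the proof. It quotes only the construction of the Weil modules, the standard description of their composition factors, and Zsigmondy's theorem. No lemma of \cite{DZ} is assumed.

For symplectic and unitary groups, we embed the Weil module in a free module for the abelian group $\gen gZ$ of less than three times its dimension. This bounds the number of invariant factors of $\tau(g)$ in all characteristics at once, including $\ell=p$ and $\ell\mid z$. The resulting inequality settles every group with $q^n/z>12$, without induction. The five groups left over are those in the table. Linear groups need only a count of orbits on projective points.

Some ingredients are old. Lemma~\ref{HH} is the counting argument of Hall and Higman \cite{HH}. The decomposition by orbits in Section~\ref{s:lin} also appears, over $\mathbb C$, in \cite[\S2]{Lee}. The elementary facts in Lemma~\ref{LA}, the tensor decomposition (W2) and Zsigmondy's theorem are also used in \cite{DZ}.

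\subsection*{Corrections to the original statement}
Theorem~\ref{main} has the same hypotheses as Theorem 1.1 in the arXiv version of \cite{DZ}. The list printed there needs three changes to be an equivalence.
\begin{enumerate}
\item Item (2)(a) requires $n>3$, but $n=3$ must be allowed. An element of order $13$ in $SU(3,4)$ is an example. Lemma 5.11 of \cite{DZ} does allow $n=3$.
\item In item (1)($c_3$), where $G=Sp(4,3)$ and $p=\ell=2$, the exact condition is $g^2\ne-1$. So elements of order $8$ are included, and some elements of order $4$ are not.
\item Items (2)(b) and (2)($c_1$) need the further conditions shown in our table. Such conditions appear in Lemmas 4.16 and 4.17 of \cite{DZ}.
\end{enumerate}
Items (1)($c_2$) and (2)($d_1$) of \cite{DZ} are instances of (A1) and (A3). The restrictions on $\dim\tau$ in items (1)($c_2$), (2)($d_2$) and (2)(e) hold for every $\tau$, so we omit them.

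\section{Preliminaries}\label{s:pre}

\subsection*{Weil modules}
Let $X$ be a non-degenerate symplectic space over $\mathbb F_q$ with $q$ odd, or a non-degenerate unitary space over $\mathbb F_{q^2}$. Let $I(X)$ be its isometry group and put $Q(X)=|X|^{1/2}$. The Heisenberg group $H(X)$ is a central extension of $X$ by $\mathbb F_q$. For each non-trivial central character it has a unique irreducible module over $F$. This module has dimension $Q(X)$ and extends to $H(X)\rtimes I(X)$ \cite{Ge}. Any extension, viewed as an $I(X)$-module, is a \emph{Weil module} $\Omega(X)$. For $\ell>0$ it is the reduction of a complex Weil module. The construction gives two properties.
\begin{itemize}
\item[(W1)] $\End\Omega(X)=\bigoplus_{v\in X}E_v$, where the $E_v$ are lines, $E_0$ consists of the scalars, and $xE_vx^{-1}=E_{xv}$ for $x\in I(X)$.
\item[(W2)] The restriction of $\Omega(X\perp Y)$ to $I(X)\times I(Y)$ is a tensor product $\Omega(X)\otimes\Omega(Y)$ of Weil modules.
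\end{itemize}
For (W1), let $E_v$ be spanned by the image of a lift of $v$ to $H(X)$. These lines span $\End\Omega(X)$ by irreducibility, and there are $Q(X)^2$ of them. Property (W2) holds because, by Schur's lemma, two extensions differ by a linear character.

If $\Gamma$ is symplectic or unitary, put $\Omega=\Omega(V)$. If $\Gamma=GL(n,q)$, then $\Omega$ is the permutation module $F[V]$, up to a linear character which we may ignore. In each case $\dim\Omega=q^n$.

Write $\Omega^\lambda$ for the eigenspace of $Z$ belonging to a character $\lambda\colon Z\to F^\times$. We quote the standard description of the composition factors. See \cite{Wa,GMST} for symplectic groups, \cite[\S6]{HM} for unitary groups, and \cite{GT} for linear groups.
\begin{itemize}
\item[(W3)] Let $\Gamma$ be symplectic or unitary, and put $N=\lfloor q^n/z\rfloor$. If $\ell\nmid z$ (in particular, if $\ell=0$), each $\Omega^\lambda$ is irreducible of dimension $N$ or $N+1$. Modulo any prime $\ell\nmid q$, a complex constituent of dimension $N$ stays irreducible. One of dimension $N+1$ stays irreducible or has factors of dimensions $N$ and $1$.
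\item[(W4)] Let $\Gamma$ be linear, and put $P=(q^n-1)/(q-1)$. Each composition factor of $\Omega$ has dimension $1$, $P-2$, $P-1$ or $P$. The value $P-2$ occurs only if $\ell\mid P$.
\end{itemize}
These composition factors stay irreducible on $G$, so we may assume $G=\Gamma$.

From now on $W$ is the module affording $\tau$. It is a composition factor of some $\Omega^\lambda$. Indeed, if $x$ generates $Z$, then $(x-\alpha)^j$ embeds $\ker(x-\alpha)^{j+1}/\ker(x-\alpha)^j$ in $\ker(x-\alpha)$ as a $\Gamma$-module. We put
\[
A=\gen gZ,\qquad d=|A:Z|,\qquad e_\lambda=\sum_{x\in Z}\lambda(x)^{-1}x.
\]
Thus $d>1$ is a power of $p$. Since $g^d$ is scalar on $W$, the minimal polynomial of $\tau(g)$ has degree at most $d$. In every characteristic, the $\lambda$-eigenspace of a free $FZ$-module is the image of $e_\lambda$.

\subsection*{Two elementary lemmas}
We regard a space with an operator $g$ as a module over a polynomial ring, and call the module cyclic or almost cyclic when $g$ is.

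\begin{lemma}\label{LA}
Let $g$ act on a finite-dimensional $F$-space $M\neq0$.
\begin{itemize}
\item[(a)] $M$ is almost cyclic if and only if $(g-\alpha)M$ is cyclic for some $\alpha\in F$. Hence the property passes to subquotients, and it fails for $K\oplus K$ if $g$ is not scalar on $K$.
\item[(b)] Suppose $M$ is almost cyclic, with minimal polynomial of degree at most $m$. Then some $g-\alpha$ has rank at most $m-1$. If also $M$ is a subquotient of a direct sum of $s$ cyclic modules, then $\dim M\le m+s-1$.
\item[(c)] If $\dim M\le3$, then $M$ is almost cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both conditions say that each eigenvalue other than $\alpha$ has one Jordan block, and that $\alpha$ has at most one block of size greater than $1$.

(b) We can take $\alpha$ in (a) to be an eigenvalue, since otherwise $M$ is cyclic and any $\alpha$ will do. Then the cyclic module $(g-\alpha)M$ is killed by a polynomial of degree at most $m-1$. Under the second hypothesis $M$ is generated by $s$ elements, so $\dim M/(g-\alpha)M\le s$.

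(c) If $M$ is not cyclic, some $g-\alpha$ has rank at most $1$.
\end{proof}

\begin{lemma}\label{arith}
Suppose $(q^n-\varepsilon)/z$ is a power of $p$, where $\varepsilon=\pm1$, and $\varepsilon=1$ if $\Gamma$ is linear. Suppose $\Gamma\ne Sp(4,3),U(3,2),U(4,2)$. Then $p\nmid z$, and one of {\rm(A1)--(A4)} holds with $(q^n-\varepsilon)/z$ in place of $|g|$.
\end{lemma}

\begin{proof}
Put $f=n$ if $\varepsilon=1$, and $f=2n$ otherwise. If $f=2$, then $\Gamma=Sp(4,q)$ and the even number $(q^2-1)/2$ is a power of $2$. This forces $q=3$, which is excluded. If $(q,f)=(2,6)$, then either $\Gamma=U(3,2)$ or our prime power is $63$ or $21$. So this does not occur either.

By Zsigmondy's theorem \cite{Zs}, there is now a prime modulo which $q$ has order $f\ge3$. It divides $q^n-\varepsilon$ but not $z$, so it is $p$. Thus $p\nmid z$ and $p>f\ge n$.

Let $j$ be a proper divisor of $n$, with $n/j$ odd if $\varepsilon=-1$. Then $q^j-\varepsilon$ divides $q^n-\varepsilon$ and is prime to $p$. Hence $q^j-\varepsilon$ divides $z$.

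In the symplectic case, $\varepsilon=1$ therefore forces $q=3$ and $n$ prime. For $\varepsilon=-1$ no such $j$ can exist, so $n$ is a power of $2$.

In the unitary case $\varepsilon=(-1)^n$, since $q+1$ divides $q^n-\varepsilon$. If $n$ is odd, then $j=1$, so $n$ is prime. If $n$ is even, then $q^{n/2}-1$ divides $q+1$, which gives the excluded group $U(4,2)$.

In the linear case $j=1$, so $n$ is prime. If $2^n-1=p^k$, reduction modulo $4$ shows that $k$ is odd. Then $(p^k+1)/(p+1)$ is an odd divisor of $2^n$, so $k=1$.
\end{proof}

Note that $p\nmid z$ implies $|g|=d$.

\section{Linear groups}\label{s:lin}

Let $\Gamma=GL(n,q)$. Then $W$ is a subquotient of $M=e_\lambda F[V\setminus\{0\}]$ for some $\lambda$. The module $M$ is a direct sum of $P$ lines, permuted in the same way as the points of $\mathbb P(V)$. So each $\gen g$-orbit $O$ of points gives a cyclic summand of dimension $|O|$. The cyclic $p$-group $A/Z$ acts faithfully on the points, so some orbit $O_0$ has length $d$.

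If (A4) holds, then $d=P$ by Lemma~\ref{arith}. So $M$ is cyclic, and hence so is $W$.

Conversely, suppose $W$ is almost cyclic, and put $c=P-\dim W\le2$. Every $g-\alpha$ has rank at least $\sum_O(|O|-1)$ on $M$. Passing to $W$ lowers the rank by at most $c$. So Lemma~\ref{LA}(b) gives
\begin{equation}\label{orb}
\sum_{O\ne O_0}(|O|-1)\le c\le2.
\end{equation}
In particular, $g$ moves at most $d+4$ points.

Suppose $g$ is diagonalizable over $\mathbb F_q$, so that $q\ge3$ and $d\le q-1$. Let $V_1$ be an eigenspace and $V_2$ the sum of the others. Then $g$ moves every point outside $V_1\cup V_2$. The number of these points is
\[
(|V_1|-1)(|V_2|-1)/(q-1)\ge q^2-1>d+4,
\]
a contradiction.

So there is a $g$-stable decomposition $V=V_1\oplus V_2$ in which $V_1$ is irreducible, $g$ has order $|g|$ on $V_1$, and $\dim V_1\ge2$. Let $P_1\ge q+1$ be the number of points of $V_1$. Then $g$ moves all $P_1|V_2|$ points outside $V_2$, and $d\le|g|\le P_1(q-1)$. Hence
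\[
P_1(|V_2|-q+1)\le4.
\]
If $V_2\ne0$, this forces $\dim V_1=2$, $\dim V_2=1$ and $q\le3$.
\begin{itemize}
\item If $q=3$, equality holds, so $d=|g|=8$. The four points of $V_1$ then form an orbit other than $O_0$, contrary to \eqref{orb}.
\item If $q=2$, the orbit lengths are $3,3,1$. So $c=2$, and $\ell=7$ by (W4). The other two composition factors of $M$ are trivial, since $GL(3,2)$ is perfect. Both primitive cube roots of unity therefore have multiplicity $2$ on $W$, a contradiction.
\end{itemize}

Thus $g$ is irreducible, and every orbit has length $d$. Now \eqref{orb} reads $(P/d-1)(d-1)\le2$. Since $P\ge7$, this gives $d=P$. By Lemma~\ref{arith}, (A4) holds. This proves Theorem~\ref{main} for linear groups.

\section{Embedding the Weil module in a free module}

From now on $\Gamma$ is symplectic or unitary, so $z$ divides $q+1$. We say that a group acts \emph{freely} on a vector space if it acts freely on the non-zero vectors.

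\begin{lemma}\label{HH}
Let $C\le I(X)$ be cyclic of order $a>1$, acting freely on $X\ne0$. Put $Q=Q(X)$. Then $Q\equiv\pm1\pmod a$, and
\[
\Omega(X)|_C\cong(FC)^{\lfloor Q/a\rfloor}\oplus L,
\]
where $L$ is a submodule of $FC$ of dimension $1$ or $a-1$. In particular, $\Omega(X)|_C$ embeds in $(FC)^{\lceil Q/a\rceil}$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be the invariant factors of a generator of $C$ on $\Omega(X)$. They divide $t^a-1$. For $1\le j\le a$, let $m_j$ be the number of them of degree at least $j$. Then $m_1\ge\dots\ge m_a$ and $\sum m_j=Q$.

The centralizer of $C$ in $\End\Omega(X)$ has dimension $\sum_{i,i'}\min(\deg f_i,\deg f_{i'})=\sum m_j^2$. By (W1) this dimension is also $1+(Q^2-1)/a$. Therefore
\[
\sum_{i<j}(m_i-m_j)^2=a\sum m_j^2-Q^2=a-1.
\]
Suppose exactly $u$ of the $m_j$ equal $m_1$. Then $0<u<a$, and the left side is at least $u(a-u)\ge a-1$. Equality forces $(m_j)$ to be $(k+1,k,\dots,k)$ or $(k+1,\dots,k+1,k)$ for some $k$. So $k$ invariant factors equal $t^a-1$, and there is one more, of degree $1$ or $a-1$. Finally, $F[t]/(f)$ embeds in $F[t]/(t^a-1)$ whenever $f$ divides $t^a-1$.
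\end{proof}

We apply this to pieces of $V$. The group $A$ is abelian of order prime to $q$, so it is completely reducible on $V$. If $B$ is the kernel of $A$ on an irreducible submodule, let $V_B$ be the sum of all irreducible submodules with kernel $B$. Then $A/B$ is cyclic and acts freely on $V_B$. Also $B\cap Z=1$, so $B$ is cyclic of order dividing $d$.

The spaces $V_B$ are mutually orthogonal, and hence non-degenerate. Indeed, if $x\in B\setminus B'$, then $V_B\subseteq\ker(x-1)$ and $V_{B'}\subseteq(x-1)V$.

Fix a kernel $B$ of least order, and put $b=|B|$ and $a=|A:B|$. The index of every other kernel divides $a$, because all kernels are $p$-groups. Hence $g^a=1$. Write
\[
V=V_1\perp V_2\perp V_3,\qquad Q_i=Q(V_i),
\]
as follows. Take $V_1=V_B$. If $b=1$, take $V_2=0$. If $b>1$, let $V_2$ be the sum of those $V_{B'}$ on which $B$ is faithful. In that case $B$ acts freely on $V_2$, and $V_2\ne0$ because $B$ is a cyclic $p$-group. Let $V_3$ be the sum of the remaining $V_{B'}$. We have
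\begin{equation}\label{div}
ab=dz,\qquad d\text{ divides }|g|,\qquad |g|\text{ divides }a,\qquad b\text{ divides }z,\qquad Q_1\equiv\pm1\!\!\pmod a.
\end{equation}
The fourth statement holds because $z/b=a/d$, and the last is Lemma~\ref{HH}.

\begin{prop}\label{key}
Put $s=\lceil Q_1/a\rceil\,\lceil Q_2/b\rceil\,Q_3$. Then $\Omega|_A$ embeds in $(FA)^s$, and $W$ is a subquotient of a direct sum of $s$ cyclic $F\gen g$-modules. If $W$ is almost cyclic, then
\begin{equation}\label{ineq}
N\le\dim W\le d+s-1.
\end{equation}
\end{prop}

\begin{proof}
By (W2), $\Omega|_A=\Omega(V_1)\otimes K$, where $K=\Omega(V_2)\otimes\Omega(V_3)$. By Lemma~\ref{HH}, $\Omega(V_1)$ embeds in a sum of $\lceil Q_1/a\rceil$ copies of $F[A/B]$. So $\Omega$ embeds in a sum of that many copies of $F[A/B]\otimes K\cong\Ind_B^A(K|_B)$.

Next, $\Omega(V_2)|_B$ embeds in $(FB)^{\lceil Q_2/b\rceil}$. This is trivial if $b=1$, and is Lemma~\ref{HH} otherwise. So $K|_B$ embeds in a free $FB$-module of rank $\lceil Q_2/b\rceil Q_3$. Inducing to $A$ proves the first claim.

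It follows that $\Omega^\lambda$ embeds in $(e_\lambda FA)^s$. The module $e_\lambda FA$ is cyclic, with basis $e_\lambda g^i$ for $0\le i<d$. Now apply Lemma~\ref{LA}(b) and (W3).
\end{proof}

\begin{prop}\label{suff}
If $p\nmid z$ and $|g|=(q^n\pm1)/z$, then $W$ is almost cyclic. In particular, this holds in cases {\rm(A1)--(A3)}.
\end{prop}

\begin{proof}
Here $b=1$ and $a=q^n\pm1$. The congruence in \eqref{div} forces $V_1=V$. Let $x$ generate $Z$, so that $gx$ generates $A$. By Lemma~\ref{HH}, as a module for $gx$, the space $\Omega$ is either cyclic or the direct sum of a cyclic module and a line. So $gx$ is almost cyclic on $W$, where $x$ is a scalar.

In cases (A1)--(A3), Lemma~\ref{arith} gives $p\nmid z$ unless $\Gamma=Sp(4,3)$, and then $p=5$.
\end{proof}

\section{Groups with $q^n/z>12$}

Together with Lemma~\ref{arith} and Proposition~\ref{suff}, the next result proves Theorem~\ref{main} whenever $q^n/z>12$.

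\begin{prop}\label{large}
Suppose $R=q^n/z>12$ and $W$ is almost cyclic. Then $d=(q^n\pm1)/z$.
\end{prop}

\begin{proof}
Put
\[
\kappa_1=\frac a{Q_1}\Big\lceil\frac{Q_1}a\Big\rceil,\qquad
\kappa_2=\frac b{Q_2}\Big\lceil\frac{Q_2}b\Big\rceil,\qquad
\kappa=\kappa_1\kappa_2 .
\]
Then $s=\kappa R/d$. Since $R<N+1$, inequality \eqref{ineq} gives
\begin{equation}\label{R}
R<d+s=d+\kappa R/d .
\end{equation}

Since $Q_1\equiv\pm1\pmod a$, we have $\kappa_1<2$. If $b=1$, then $\kappa_2=1$. If $b>1$, then $(q+1)Q_2/q$ is a multiple of $b$ exceeding $Q_2$, so $\kappa_2\le1+1/q$. In the same way, $\kappa_1\le1+1/q$ if $a=z$. In all cases $\kappa<3$.

\smallskip
\emph{Step 1: $d\ge9$.} Divide \eqref{R} by $R$ and use $R>12$. This gives $\kappa>d(12-d)/12$.

If $4\le d\le8$, then $\kappa>8/3$, so $\kappa_2>4/3$. Hence $b>1$ and $q=2$, so $p=3$. But no power of $3$ lies in this range.

If $d=3$, then $\kappa>9/4$. Hence $b>1$, so $b=3$ and $a=z$. Then $\kappa\le(3/2)^2$, a contradiction.

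Let $d=2$, so that $\kappa>5/3$, $q$ is odd and $z$ is even. If $b=1$, then $A$ is cyclic and its only involution lies in $Z$. So all kernels are trivial and $V_1=V$. Then $s=\lceil R/2\rceil$, and \eqref{R} gives $R<6$, a contradiction. If $b=2$, then $a=z$ and $\kappa\le(1+1/q)^2$. Hence $q=3$ and $\kappa\le16/9$, and \eqref{R} gives $R<18$. This leaves only $Sp(6,3)$. There $g^2=1$, and $V_1,V_2$ are the eigenspaces of $g$. So $s=2\cdot5$ and $R=27/2$, contrary to \eqref{R}.

\smallskip
\emph{Step 2: $d$ is close to $R$.} Since $d\ge9$ and $\kappa<3$, we have $s<R/3$. So $d>2R/3$ by \eqref{R}. This in turn gives $s=\kappa R/d<9/2$. Thus
\begin{equation}\label{close}
d>2R/3\qquad\text{and}\qquad R<d+4.
\end{equation}

\smallskip
\emph{Step 3: $b=1$.} Suppose $b>1$. Then $p$ divides $q+1$, and $Q_1=q^j$ with $j\le n-1$. Write $m_p$ for the $p$-part of an integer $m$. We have $(q^{2j}-1)_p=j_p\,(q^2-1)_p$. This is at most $j(q+1)$ if $p$ is odd. If $p=2$ it is at most $2j(q+1)$, and both $q^j-1$ and $q^j+1$ are even. In either case $(q^j\pm1)_p\le j(q+1)$. So \eqref{div} and \eqref{close} give
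\[
d\le(n-1)(q+1),\qquad q^n/z<(n-1)(q+1)+4 .
\]
The second inequality fails for $Sp(4,5)$, $Sp(6,3)$, $U(3,5)$, $U(4,3)$ and $U(6,2)$. The ratio of its left side to its right side increases with $n$ and with $q$. Since $R>12$, only $U(3,4)$ remains. There $d$ would be a power of $5$ with $9\le d\le10$, which is impossible.

\smallskip
So $b=1$, and $a=dz>2q^n/3>q^n/2+1$. Since $a$ divides $Q_1\pm1$, it follows that $Q_1=q^n$ and $a=q^n\pm1$.
\end{proof}

\section{The five remaining groups}

The groups with $q^n/z\le12$ are $Sp(4,3)$, $U(3,2)$, $U(3,3)$, $U(4,2)$ and $U(5,2)$. For $U(3,2)$ we have $\dim W\le3$, so Lemma~\ref{LA}(c) applies. We consider the other four.

Suppose first that $p\nmid z$. The group orders show that $|g|$ is $5$ for $Sp(4,3)$ and $U(4,2)$, is $7$ for $U(3,3)$, and is $5$ or $11$ for $U(5,2)$. Proposition~\ref{suff} applies except when $|g|=5$ in $U(5,2)$. In that case $a=15$, $b=1$, $Q_1=16$ and $s=4$. Since $N=10$, inequality \eqref{ineq} fails. These conclusions agree with Theorem~\ref{main}.

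From now on $p\mid z$. As $z\in\{2,3,4\}$, the group $Z$ is a $p$-group. We may \emph{scale} $g$, that is, multiply it by an element of $Z$. We write $J_k$ for a unipotent Jordan block of size $k$.

\begin{lemma}\label{small}
\begin{itemize}
\item[(a)] $W\cong e_\lambda\Omega$ for some $\lambda$. If $\ell=p$, then $\dim W=N$.
\item[(b)] Let $V=X\perp Y$ with $X,Y\ne0$, let $h\in\Gamma$ act trivially on $X$, and put $M=\Omega(Y)$. There are embeddings of $F\gen h$-modules
\[
M^{\lfloor Q(X)/z\rfloor}\hookrightarrow W\hookrightarrow M^{\lceil Q(X)/z\rceil}.
\]
If $h\ne1$ and $Q(X)\ge2z$, then $h$ is not almost cyclic on $W$.
\item[(c)] If $Q(X)=z+1$ in {\rm(b)}, then $W\cong M\oplus M'$ for an $F\gen h$-submodule $M'$ of $M$. For $\ell\ne p$, the submodule $M'$ is an eigenspace of $Z$ on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\ell\ne p$, this follows from (W3). Let $\ell=p$. Then $\lambda$ is trivial, and $e_\lambda$ kills every proper submodule of $FZ$. Lemma~\ref{HH} for $C=Z$ gives $\dim e_\lambda\Omega=N$ and $\dim\Omega^\lambda=N+1$. Since $W$ is a composition factor of $\Omega^\lambda$ of dimension at least $N>1$, we get $W\cong e_\lambda\Omega$.

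(b), (c) On $\Omega=\Omega(X)\otimes M$, the group $Z$ acts diagonally and $h$ acts on the second factor. By Lemma~\ref{HH}, $\Omega(X)|_Z=(FZ)^{\lfloor Q(X)/z\rfloor}\oplus L$ with $L\subseteq FZ$. The map $m\mapsto e_\lambda(1\otimes m)$ is an $h$-isomorphism from $M$ onto $e_\lambda(FZ\otimes M)$. This gives the two embeddings.

If $h\ne1$, then $h$ is not scalar on $M$, by (W1). So the last claim in (b) follows from Lemma~\ref{LA}(a). In (c), $L$ is a line affording some character $\nu$, and $e_\lambda(L\otimes M)\cong e_{\lambda/\nu}M$.
\end{proof}

In each application below, the structure of $M$ is read from Lemma~\ref{HH}.

\subsection*{The group $Sp(4,3)$} Here $z=2$ and $N=4$. By \eqref{div}, $|g|\le8$.

If $|g|=8$, then $Q_1=9$, so $\gen g$ acts freely on $V$. Hence $\Omega$ is the direct sum of $F\gen g$ and a line, and $W$ is almost cyclic.

If $g^2=-1$, then $A=\gen g$ acts freely on $V$, and $\Omega$ contains $(FA)^2$. So $W$ contains $(e_\lambda FA)^2$ and is not almost cyclic.

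Otherwise $g$ has an eigenvalue $\pm1$. After scaling, it is trivial on a non-degenerate plane $X$, and $\gen g$ acts freely on $Y=X^\perp$. Then $W\cong M\oplus M'$ with $\dim M=3$.
\begin{itemize}
\item Let $|g|=4$. Then $M$ is cyclic. If $\dim W=4$, then $M'$ is a line and $W$ is almost cyclic. If $\dim W=5$, then $W$ contains $M'\oplus M'$ with $M'$ cyclic of dimension $2$. So $W$ is not almost cyclic.
\item Let $|g|=2$. Then $M$ is the direct sum of $F\gen g$ and a line. If $\ell=2$, then $W\cong J_2\oplus J_1\oplus J_1$ is almost cyclic. If $\ell\ne2$, then $M'$ is one of the two eigenspaces of $g$ on $M$. The eigenvalue multiplicities on $W$ are $(4,1)$ if $\dim W=5$ and $(2,2)$ if $\dim W=4$. Only the first is almost cyclic.
\end{itemize}

\subsection*{The group $U(3,3)$} Here $z=4$ and $N=6$. By \eqref{div}, $|g|\le8$.

If $|g|=8$, then $a=8$ and $Y=V_1$ is a plane. Every element of $gZ$ generates $A/B$. Scale $g$ to be trivial on the line $X=Y^\perp$. Then $W$ embeds in $M$, which is the direct sum of $F\gen g$ and a line. So $W$ is almost cyclic.

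If $|g|\le4$, then $g$ is diagonal in an orthogonal basis. We show that $W$ is not almost cyclic. If $g$ has a repeated eigenvalue, scale it to $1$ and apply Lemma~\ref{small}(b) with $Q(X)=9$.

Otherwise we may take $g=\diag(1,i,-i)$, where $i^2=-1$. Let $X$ be its fixed line. Then $W$ embeds in $M$, which is the direct sum of $(F\gen g)^2$ and a line. Lemma~\ref{LA}(b) with $m=4$ and $s=3$ excludes $\dim W=7$. It also excludes $\dim W=6$, once we know that the minimal polynomial there has degree at most $3$. By (W3) and Lemma~\ref{small}(a), this $W$ is the reduction of the complex constituent of dimension $6$ when $\ell>0$. So it suffices to check the degree over $\mathbb C$.

Identify the fourth roots of unity in $\mathbb F_9$ and $\mathbb C$. The Weil module of a line affords all characters of $Z$ but one. So by (W2), up to a linear character, $\diag(t_1,t_2,t_3)$ acts on $\Omega$ with eigenvalues $t_1^{j_1}t_2^{j_2}t_3^{j_3}$, where $j_1,j_2,j_3\in\{-1,0,1\}$. The eigenspaces of $Z$ are indexed by $j_1+j_2+j_3$ modulo $4$. The one of dimension $6$ corresponds to the permutations of $\pm(1,1,0)$. On it, the eigenvalues $i^{j_2-j_3}$ of $g$ lie in $\{1,i,-i\}$, as required.

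\subsection*{A unitary plane over $\mathbb F_4$}
The last two groups need one small calculation. Let $\ell\ne3$, and identify the cube roots of unity $1,\omega,\omega^2$ in $\mathbb F_4$ and $F$. As above, up to a linear character, $\diag(t_1,t_2)$ acts on the Weil module of a plane with the four eigenvalues $t_1^{\pm1}t_2^{\pm1}$. So the three eigenspaces of $Z$ have dimensions $1,1,2$. Up to a common scalar in each row, the eigenvalues on them are
\begin{equation}\label{plane}
\begin{array}{lccc}
\diag(\omega,\omega): & \{\omega^2\}, & \{\omega\}, & \{1,1\};\\[2pt]
\diag(\omega,\omega^2): & \{1\}, & \{1\}, & \{\omega,\omega^2\}.
\end{array}
\end{equation}

For both $U(4,2)$ and $U(5,2)$, \eqref{div} shows that $|g|$ is $3$ or $9$. If $|g|=3$, then $g$ is diagonal in an orthogonal basis. We scale it so that its fixed space $X$ is an eigenspace of largest dimension. If $|g|=9$, then $a=9$, the space $Y=V_1$ has dimension $3$, and every element of $gZ$ generates $A/B$. In this case $M=\Omega(Y)$ is cyclic of dimension $8$, however $g$ is scaled. In both cases we write $V=X\perp Y$.

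\subsection*{The group $U(4,2)$} Here $z=3$ and $N=5$.

If $|g|=9$, scale $g$ to be trivial on the line $X$. Then $W$ embeds in $M$, so it is cyclic.

Let $|g|=3$. If $\dim X=3$, then $W$ is not almost cyclic, by Lemma~\ref{small}(b). Otherwise $\dim X=2$ and $W\cong M\oplus M'$, where $M$ is the direct sum of $F\gen g$ and a line. If $\ell=3$, then $W\cong J_3\oplus J_1\oplus J_1$ is almost cyclic. If $\ell\ne3$, then \eqref{plane} gives the following eigenvalue multiplicities on $W$.
\[
\begin{array}{c|cc}
\text{dimensions of eigenspaces on }V & \dim W=5 & \dim W=6\\ \hline
2,2 & (2,2,1) & (4,1,1)\\
2,1,1 & (3,1,1) & (2,2,2)
\end{array}
\]
The almost cyclic cases are $(4,1,1)$ and $(3,1,1)$, as claimed.

\subsection*{The group $U(5,2)$} Here $z=3$ and $N=10$.

Let $|g|=3$. If $\dim X\ge3$, apply Lemma~\ref{small}(b). If $\dim X=2$, then $W$ contains $M$, which contains $(F\gen g)^2$. In neither case is $W$ almost cyclic.

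Let $|g|=9$. Then $g^3$ is trivial on the plane $X$ and generates the scalars on $Y$. If $g$ is scalar on $X$, scale it to be trivial there. Then $W\cong M\oplus M'$, with $M'\subseteq M$ cyclic of dimension at least $2$. So $W$ is not almost cyclic.

In the remaining case $g$ has five distinct eigenvalues, and we may take $g|_X=\diag(\omega,\omega^2)$.

Suppose $\ell\ne3$. The eigenspaces of $Z$ on $M$ are those of $g^3$, and have dimensions $3,3,2$. The module $W$ is a direct sum of three tensor products, which pair these with the three eigenspaces of $Z$ on $\Omega(X)$. The element $g^3$ acts on the three products by distinct scalars, so they share no eigenvalue of $g$. The two products with a one-dimensional factor are cyclic. By \eqref{plane}, the eigenvalues on the third are the products of $\{\omega,\omega^2\}$ with $k$ distinct cube roots of one number, where $k$ is $2$ or $3$.
\begin{itemize}
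\item If $k=2$, the multiplicities on the third product are $(2,1,1)$. Then $\dim W=10$, and $W$ is almost cyclic.
\item If $k=3$, they are $(2,2,2)$. Then $\dim W=11$, and $W$ is not almost cyclic.
\end{itemize}

Finally suppose $\ell=3$, so that $\dim W=10$. Here $d=a=9$, $b=3$, $V_1=Y$ and $V_2=X$. So $s=\lceil8/9\rceil\lceil4/3\rceil=2$. By Proposition~\ref{key}, $g$ has at most two Jordan blocks on $W$, each of size at most $9$. If $W$ were almost cyclic, it would be $J_9\oplus J_1$, and $g^3$ would have three blocks of size $3$. But Lemma~\ref{small}(c), applied to $h=g^3$, splits $W$ into $g^3$-stable summands of dimensions $8$ and $2$. These contain at most two blocks of size $3$. So $W$ is not almost cyclic.

This completes the proof of Theorem~\ref{main}. \qed

\end{document}
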